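\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vect}{Vect}

\begin{document}
\title[Controllability of magnetohydrodynamic flows past obstacles]{Global controllability of ideal incompressible magnetohydrodynamic flows past uncontrolled obstacles}
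\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the boundary controllability of ideal incompressible magnetohydrodynamics in any dimension, without assuming that the controls meet every component of the boundary. For smooth data, we determine the closure of the reachable set in the $C^\infty$ topology. A target belongs to it if and only if it has the same magnetic flux as the initial state and satisfies a relaxed form of Weber's formula, to all orders, on the uncontrolled components. Such a target can be approached in arbitrarily short time and attained exactly outside an arbitrarily thin layer. We also characterize the states that can be brought exactly to rest. In three dimensions, reachability turns out not to be a symmetric relation. The proofs combine the return method with two density results, one for the group generated by potential flows and one for averages of pulled-back metrics.
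\end{abstract}
\maketitle

\section*{Introduction}
Rissel and Wang \cite{RW} proved that an ideal conducting fluid in a planar duct can be steered between arbitrary states from the two ends of the duct, provided that a gradient is added to the induction equation. Later works \cite{KNV,Ri,KO} dispense with this gradient by sweeping the magnetic field out of the domain. This is impossible once an obstacle is placed in the duct. The particles next to the obstacle never reach the controls, and the field is frozen into them. The aim of this article is to find out which states remain accessible.

Let $d\ge2$ and let $D\subset\R^d$ be a bounded connected open set with smooth boundary. Let $\Gamma_0\subset\overline D$ be a compact smooth hypersurface, not necessarily connected, which is transversal to $\partial D$ and has the boundary $\Gamma_0\cap\partial D$. We assume that $\Gamma_0$ cuts $D$ into two nonempty open sets, one on each side. One of them is the fluid domain $\Omega$, with boundary $\Gamma$ and outward normal $n$. We put
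\[
W:=\overline D\setminus\overline\Omega,\qquad \Sigma:=\text{the union of the components of $\Gamma$ that do not meet $\Gamma_0$}.
\]
Thus $\Gamma_0$ consists of ports, which may be arbitrarily small, and $W$ is an exterior circuit. The duct of \cite{RW} is obtained by joining its two ends through a bent strip $W$. If obstacles are removed from the duct, their boundaries form $\Sigma$.

The magnetic permeability is absorbed into the magnetic field $B$. The velocity $u$, the field $B$ and the total pressure $p$ obey
\begin{equation}\label{mhd}
\begin{cases}
\partial_tu+u\cdot\nabla u-B\cdot\nabla B+\nabla p=0&\text{in }\Omega\times(0,T),\\
\partial_tB+u\cdot\nabla B-B\cdot\nabla u=0&\text{in }\Omega\times(0,T),\\
\dv u=\dv B=0&\text{in }\Omega\times(0,T),\\
u\cdot n=B\cdot n=0&\text{on }(\Gamma\setminus\Gamma_0)\times(0,T).
\end{cases}
\end{equation}
Nothing is prescribed on $\Gamma_0$, where the controls act. We write $y=(u,B)$ and $y_i=(u_i,B_i)$.

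The solutions are subject to two constraints. First, let $h$ be smooth and curl-free on $\overline\Omega$ and zero near $\Gamma_0$. Then
\[
\frac{d}{dt}\int_\Omega B\cdot h=\sum_{i,j}\int_\Omega(u_jB_i-B_ju_i)\partial_jh_i=0 .
\]
We call the functional $h\mapsto\int_\Omega B\cdot h$ the \emph{flux} of $B$. In the duct it amounts to the flux through a cross-section.

Second, the flow $\Phi_t$ of $u$ is defined near $\Sigma$ for all $t\in[0,T]$, because $\Sigma$ is invariant. Denote the push-forwards of vectors and of covectors, and the Lie derivative of covectors, by
\begin{gather*}
\Phi_*B:=(D\Phi\,B)\circ\Phi^{-1},\qquad \Phi_\sharp v:=(D\Phi^{-\top}v)\circ\Phi^{-1},\\
L_Bv:=B\cdot\nabla v+(\nabla B)^\top v,\qquad\text{where }(\nabla B)^\top v:=\textstyle\sum_jv_j\nabla B_j .
\end{gather*}
By \eqref{mhd}, $B$ is transported as a vector and $\partial_tu+L_uu-L_BB$ is a gradient. Pulling back by $\Phi_t$ and integrating in time gives Weber's formula (see, for instance, \cite{KR}): near $\Sigma$,
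\begin{equation}\label{weber}
B(T)=\Phi_*B_0,\qquad u(T)=\Phi_\sharp\big(u_0+L_{B_0}(GB_0)\big)+\nabla f,
\end{equation}
where $\Phi=\Phi_T$, $f$ is a function, and $G=\int_0^TD\Phi_t^\top D\Phi_t\,dt$. We shall prove that, up to closure, the dynamics impose nothing on $\Phi$ and $G$ beyond the obvious: $\Phi$ is the end of a volume-preserving isotopy and $G$ is positive definite.

\section{Main results and outline of the work}
Fix $\alpha\in(0,1)$. The norm of $C^{m,\alpha}$ is written $\|\cdot\|_m$. Moreover,
\[
|z|_{k,\Sigma}:=\max_{|\beta|\le k}\max_\Sigma|\partial^\beta z|,\qquad \Sigma_\varepsilon:=\{x\in\overline\Omega:\dist(x,\Sigma)<\varepsilon\}.
\]
A \emph{state} is a pair of divergence-free fields on $\overline\Omega$ that are tangent to $\Gamma\setminus\Gamma_0$ and have no net flow into any component of $W$. The last condition is automatic if $W$ is connected. A solution of \eqref{mhd} is \emph{of class} $m\ge1$ if
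\[
y\in L^\infty(0,T;C^{m,\alpha}(\overline\Omega)),\qquad \partial_ty,\ \nabla p\in L^\infty(0,T;C^{m-1,\alpha}(\overline\Omega)).
\]

Let $\cD$ be the group of time-one maps of smooth, time-dependent, divergence-free fields on $\overline D$ that are tangent to $\partial D$. For smooth states $y_0,y_1$, the failure of \eqref{weber} is measured by
\begin{equation}\label{defect}
\delta_k(\Phi,G,f):=|B_1-\Phi_*B_0|_{k,\Sigma}+\big|u_1-\Phi_\sharp\big(u_0+L_{B_0}(GB_0)\big)-\nabla f\big|_{k,\Sigma}.
\end{equation}
Here $\Phi\in\cD$, $f$ is a smooth function, and $G$ is a smooth field of symmetric matrices that is \emph{positive definite on} $\Sigma$.

\begin{thrm}\label{T1}
For smooth states $y_0$ and $y_1$, the following are equivalent.
\begin{enumerate}
\item[(a)] For all $m\ge1$ and $\varepsilon>0$, there are $T>0$ and a solution of \eqref{mhd} of class $m$ with $y(0)=y_0$ and $\|y(T)-y_1\|_m<\varepsilon$.
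\item[(b)] The fields $B_0$ and $B_1$ have the same flux, and $\inf_{\Phi,G,f}\delta_k(\Phi,G,f)=0$ for every $k$.
\item[(c)] For all $m\ge1$ and $\varepsilon>0$, there is $T_0>0$ such that, for every $T\in(0,T_0]$, some solution of \eqref{mhd} of class $m$ satisfies
\begin{equation}\label{goal}
y(0)=y_0,\qquad y(T)=y_1\ \text{ in }\Omega\setminus\Sigma_\varepsilon,\qquad\|y(T)-y_1\|_m<\varepsilon .
\end{equation}
\end{enumerate}
\end{thrm}

In several situations the condition on $\Sigma$ disappears or becomes explicit, and the control time is arbitrary. Suppose that $d=2$ and that $B$ has no zero on a component $\Sigma^i$ of $\Sigma$. Let $\psi$ be the stream function of $B$ that vanishes on $\Sigma^i$. For small $c\ge0$, the set $\{|\psi|=c\}$ near $\Sigma^i$ is a closed field line. Denote by $\mathsf A_i(c)$ the area between this line and $\Sigma^i$, and by $\mathsf C_i(c)$ the circulation of $u$ along it.

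\begin{thrm}\label{T2}
Let $T>0$ and $m\ge1$, and let $y_0,y_1$ be states whose magnetic fields have the same flux.
\begin{enumerate}
\item If the states are smooth, $\varepsilon>0$ and $1\le q<\infty$, then some solution of class $m$ satisfies $y(0)=y_0$, $y(T)=y_1$ in $\Omega\setminus\Sigma_\varepsilon$, and $\|y(T)-y_1\|_{L^q(\Omega)}<\varepsilon$.
\item Let $d=2$, let the states be smooth, and let $B_0$ have no zero on $\Sigma$. Then \textup{(b)} holds if and only if $B_1\cdot B_0>0$ on $\Sigma$ and all the functions $\mathsf A_i,\mathsf C_i$ have the same Taylor series at $c=0$ for the two states. In that case \eqref{goal} can be achieved at the given time $T$, for every $\varepsilon>0$.
\item If $\Sigma=\emptyset$ and the states are in $C^{m,\alpha}$, then some solution of class $m$ satisfies $y(0)=y_0$ and $y(T)=y_1$.
\end{enumerate}
\end{thrm}

When the target is the state of rest, no closure is needed.

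\begin{thrm}\label{T3}
Let $T>0$ and $m\ge1$. A smooth state $y_0$ can be steered exactly to zero in time $T$ by a solution of class $m$ if and only if $B_0$ has zero flux and, in a neighborhood of $\Sigma$, $B_0$ vanishes and $u_0$ is a gradient.
\end{thrm}

One might hope to drop the positivity of $G$ in Theorem~\ref{T1}, or to reach $y_1$ exactly whenever \eqref{weber} holds near $\Sigma$. Neither is possible.

\begin{prpstn}\label{P0}
\textup{(1)} If $d=3$ and $\Sigma$ is the unit sphere, there are smooth states such that \textup{(a)} holds for $(y_0,y_1)$ but fails for $(y_1,y_0)$.

\textup{(2)} If $d=2$ and $\Sigma\ne\emptyset$, there are smooth states with $B_0=B_1=0$ such that $u_1-\Phi_\sharp u_0$ is a gradient in $\Omega$ for some $\Phi\in\cD$, and yet no solution of class $1$ joins $y_0$ to $y_1$, in any time.
\end{prpstn}

\begin{rmrk}
Theorem~\ref{T2}(3) contains the main theorems of \cite{RW}, with $m\ge1$ in place of $m\ge3$. No corrector is needed when the fluxes agree. When they differ, one passes through the states $(0,c(t)e_1)$, which solve the system of \cite{RW} with the harmonic corrector $-c'(t)x_1$.
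\end{rmrk}

\begin{rmrk}
As in \cite[Remark 1.4]{RW}, the controls are traces of the solution: the normal components of $u\pm B$ on $\Gamma_0$, and $u\pm B$ itself where $u\mp B$ points inward. These data determine the solution. The transversality of $\Gamma_0$ serves only to extend the states to $D$ in Lemma~\ref{ext}. For $\Sigma\neq\emptyset$ we do not describe the reachable set itself, which by Proposition~\ref{P0}(2) is in general not closed.
\end{rmrk}

\subsection{Related literature and outline of the proofs}
For the Euler equations, Coron \cite{Co96} and Glass \cite{G00} used the return method \cite{Co92} to prove exact controllability when $\Sigma=\emptyset$. For $d=2$ and $\Sigma\ne\emptyset$, Coron \cite{Co96} obtained approximate controllability in $L^q$. Glass \cite{G01} then showed that Kelvin's invariants are the only obstruction in $W^{1,q}$, and reached $W^{2,q}$ under a further condition. These results are the model for Theorem~\ref{T1}.

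For ideal magnetohydrodynamics, Kukavica, Novack and Vicol \cite{KNV} removed the corrector of \cite{RW} for fields of zero flux. They observed that the flux is conserved and asked whether equal fluxes suffice. Rissel \cite{Ri} treated other planar regions, again with zero flux. Kukavica and O\.za\'nski \cite{KO} considered general domains in two and three dimensions. All three works pass through a state without magnetic field. By conservation of the flux and \eqref{weber}, this requires zero flux and a field that vanishes near $\Sigma$. We know of no earlier result for \eqref{mhd} with a nonzero field on an uncontrolled component.

Our proof has three parts.
\begin{itemize}
\item The controls act near $\Sigma$ only through potential flows. We show that these generate a dense subgroup of $\cD$. The curvature of $\Sigma$ is needed here, since at a flat wall potential flows preserve a reflection symmetry. For related results on potential flows and on diffeomorphism groups, see \cite{GH,AC,GS}.
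\item By alternating fast potential flows with the free evolution, we hold the particles in any chosen configuration while the Lorentz force acts. This is a relaxation in the spirit of \cite{AS}. The Lorentz force also serves as an actuator in \cite{DRX}, where the field can be chosen freely. Near $\Sigma$ it cannot, and we obtain all positive $G$ by averaging over oscillating configurations, with a view to \cite{Na}.
\item A fixed point argument in Els\"asser variables, as in \cite{RW}, removes the remaining error away from $\Sigma$. Our reference flow has a nonzero strain, which couples the two Els\"asser fields at leading order. We handle this by a commutator estimate.
\end{itemize}
The device of carrying small pieces of fluid to $W$ and back, and of deleting the field there, is taken from \cite{KO}. Return flows of this kind, acting on one-forms, also appear in \cite{LLWZ}.

Section~\ref{S2} collects the tools. Section~\ref{S3} derives all results from two propositions, which are proved in Sections~\ref{S4} and~\ref{S5}.

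\section{Preparations and notations}\label{S2}
\subsection{Spaces and potentials}
For $0\le m\le\infty$, let $X^m$ be the space of divergence-free fields in $C^{m,\alpha}(\overline D)$ that are tangent to $\partial D$. Let $P$ be the Leray projector and $Q:=I-P$. Both are bounded on $C^{m,\alpha}$. For $v\in X^m$, $z\in X^k$, $0\le k\le m$, $m\ge1$, and smooth $\theta$, one has
\begin{equation}\label{Q}
\|Q(v\cdot\nabla z)\|_k\le C\|v\|_m\|z\|_k,\qquad \|Q(\theta g)-\theta Qg\|_{k+1}\le C_\theta\|g\|_k .
\end{equation}
Indeed, $Q(v\cdot\nabla z)=Q(z\cdot\nabla v)$ is the gradient of the solution of a Neumann problem with data $\operatorname{tr}(\nabla v\nabla z)$ and $-z\cdot(v\cdot\nabla n)$. If $Qg=\nabla\phi$, the commutator equals $Q(\theta Pg)+P(\phi\nabla\theta)$, and $\dv(\theta Pg)=\nabla\theta\cdot Pg$. So \eqref{Q} follows from Schauder's estimates.

A \emph{potential} is a $(d-2)$-form $A$ whose pull-back to $\partial D$ vanishes. The field $\rot A$ is defined by $\iota_{\rot A}dx=dA$. Let $\cH\subset X^\infty$ be the finite-dimensional space of curl-free elements, and let $X_0^m$ be its $L^2$-orthogonal complement in $X^m$. By Hodge theory \cite[Chapter 7]{Mo}, $X_0^m$ consists of the fields $\rot A$, and $\rot$ has a right inverse $\cA\colon X_0^m\to C^{m+1,\alpha}$ that is bounded for all $m\ge0$ and $\alpha$. Brackets $[v,z]=v\cdot\nabla z-z\cdot\nabla v$ of elements of $X^1$ lie in $X_0^0$. Hence $\Phi_*B-B\in X_0^m$ for $\Phi\in\cD$ and $B\in X^m$.

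By de Rham's theorem, no nonzero element of $\cH$ is orthogonal to all divergence-free test fields. We can thus fix a finite-dimensional space $Z\subset X^\infty\cap C_c^\infty(D)$ with $X^m=X_0^m\oplus Z$. Let $\pi$ be the projection onto $Z$, and extend $\cA$ by zero on $Z$.

\begin{lmm}\label{ext}
Every state in $C^{m,\alpha}$, $1\le m\le\infty$, extends to an element of $(X^m)^2$. If $B_0$ and $B_1$ have the same flux, either extension can be modified in $W$ so that $B_1-B_0\in X_0^m$.
\end{lmm}
\begin{proof}
By transversality, $\Gamma_0$ has a neighborhood $\Gamma_0\times(-s_0,s_0)$ whose lateral boundary lies in $\partial D$ and in which $\Omega=\{s<0\}$. Let $z$ be one of the two fields and $\beta=\iota_zdx$. If $m<\infty$, extend $\beta$ to $s>0$ by $\sum_{j=1}^{m+2}c_jR_j^*\beta$, where $R_j(x,s)=(x,-s/j)$ and $\sum_jc_j(-1/j)^l=1$ for $0\le l\le m+1$. If $m=\infty$, write $\beta=\beta|_{\Gamma_0}+d\int_0^s\iota_{\partial_s}\beta$ and extend the integral by Seeley's operator \cite{Se} in $s$. In both cases the extension is closed and has zero pull-back to $\partial D$. Cut it off in $s$. The resulting divergence is as regular as $z$, has compact support in $W$, and has zero mean on each component of $W$. The Poincar\'e lemma with compact supports removes it by a tangent field of the same regularity supported in $W$.

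For the second claim, by finite-dimensional duality it suffices to show that $\int_D(B_1-B_0)\cdot h=0$ whenever $h\in\cH$ annihilates all divergence-free test fields in $W\cap D$. Such an $h$ is a gradient in $W$, hence also slightly across $\Gamma_0$. So $h-\nabla\phi$ vanishes near $\overline W$ for some smooth $\phi$, and the integral equals $\int_\Omega(B_1-B_0)\cdot(h-\nabla\phi)=0$.
\end{proof}

From now on, states are identified with such extensions.

\subsection{A collar of the boundary}\label{collar}
Near $\partial D$ we use coordinates $(x',r)$. Here $x'$ is the nearest boundary point, and $r=\dist+O(\dist^2)$ is normalized so that the volume element is $dS\,dr$. A divergence-free tangent field is determined in the collar by its tangential part $z'$, since its $r$-component is $-\int_0^r\dv_{\partial D}z'$. Put $\cK\beta:=\int_0^r\iota_{\partial_r}\beta$ for forms, and $\cK z:=\cK(\iota_zdx)$ for fields. If $\beta$ has zero pull-back to $\partial D$, then $\beta=d\cK\beta+\cK d\beta$. Let $\chi(r)$ be a cutoff equal to $1$ near $r=0$. Near $\partial D$, the field $\rot(\chi\cK z)\in X_0^\infty$ has the same tangential part as a given smooth $z$, and it equals $z$ if $z\in X^\infty$. This has two consequences.

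First, let $\phi\in C^\infty(\partial D)$. By Borel's lemma, $\phi$ has a smooth extension $\tilde\phi$ such that $\partial_n\tilde\phi=0$ and $\Delta\tilde\phi$ vanishes to infinite order on $\partial D$. The field $V_\phi:=\rot(\chi\cK\nabla\tilde\phi)$ agrees with $\nabla\tilde\phi$ to infinite order on $\partial D$. Its tangential part is
\begin{equation}\label{Vphi}
\nabla_{\partial D}\phi+rS\nabla_{\partial D}\phi+O(r^2),
\end{equation}
where $S$ is $\pm2$ times the shape operator.

Second, a volume-preserving map that preserves the boundary has, in local charts, an expansion
\begin{equation}\label{jet}
\Phi(x',r)=(\varphi_0+r\varphi_1+r^2\varphi_2+\dots,\ r\psi_1+r^2\psi_2+\dots).
\end{equation}
Here $\psi_1=1/\det D\varphi_0$, and $\psi_{j+1}$ is determined by $\varphi_0,\dots,\varphi_j$. Conversely, \emph{any $\varphi_0$ isotopic to the identity and any finitely many $\varphi_j$ are attained by some $\Phi\in\cD$.} To see this, realize $\varphi_0$ by a flow. Then compose on the right, for $j=1,2,\dots$, with the time-one map of a field with tangential part $r^jY$. This adds $D\varphi_0Y$ to $\varphi_j$ and leaves the earlier coefficients unchanged.

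Let $\cN_B$ be the set of fields $\rot A$, and $\cN$ the set of pairs $(Pv,\rot A)$, where $v$ and the potential $A$ are smooth and vanish near $\Sigma$.

\begin{lmm}\label{cut}
For each $m$ there are $k$ and $C$ such that, for all smooth $v$ and all $B\in X_0^\infty$, the distance in $\|\cdot\|_m$ from $(Pv,B)$ to $\cN$ is at most $C|(v,B)|_{k,\Sigma}$. If $B\in X_0^\infty$ vanishes near $\Sigma$, then $B\in\cN_B$.
\end{lmm}
\begin{proof}
Let $B=\rot A$. After replacing $A$ by $A-d(\chi\cK A)$, we have $A=\cK B$ near $\Sigma$. This proves the last claim. At $\Sigma$, subtract from $A$ and $v$ their Taylor polynomials in $r$ of degree $m+2$, multiplied by $\chi$. These are bounded in $C^{m+2}$ by $C|(v,B)|_{k,\Sigma}$ for large $k$. The remainders are $O(r^{m+3})$. Hence they are limits in $C^{m+2}$ of their products with cutoffs that vanish near $\Sigma$.
\end{proof}

\subsection{A system with drift}
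For $y=(u,B)$, $v=(\bar u,\bar B)$ and a field $w$, set
\begin{align*}
N(v,y)&:=-\big(P(\bar u\cdot\nabla u-\bar B\cdot\nabla B),\ P(\bar u\cdot\nabla B-\bar B\cdot\nabla u)\big),\\
\cL_wy&:=-\big(PL_wu,\ [w,B]\big).
\end{align*}
We work in $D$ with the system
\begin{equation}\label{E}
\partial_ty=aN(y,y)+\cL_wy+F .
\end{equation}
Its second component reads $\partial_tB+[w+au,B]=F_B$. For $a=0$ and $F=0$, the solution is $\Phi_t\diamond y(0)$, where $\Phi_t$ is the flow of $w$ and
\[
\Phi\diamond(u,B):=(P\Phi_\sharp u,\Phi_*B).
\]
This formula defines a linear action of $\cD$.

Let $\cV$ be the space of fields $P\xi$ with $\xi\in C^\infty(\overline D)$ supported in $W$. Let $\cF$ be the space of pairs $(P\xi,\eta)$ with $\xi$ and $\eta\in X_0^1$ supported in $W$. Suppose that $a>0$ is constant, and that $w(t)\in\cV$ and $F(t)\in\cF$ for $t\in[0,1]$. Then
\begin{equation}\label{phys}
(u+a^{-1}w,\,B)(x,t/a)\quad\text{solves \eqref{mhd} in }\Omega\times(0,a).
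\end{equation}
Indeed, $w$ is a gradient in $\Omega$. So there $u\cdot\nabla w=(\nabla w)^\top u$, and $\partial_tw$, $w\cdot\nabla w$ and $P\xi$ are gradients.

An \emph{admissible trajectory} is a finite concatenation of smooth solutions of \eqref{E} on $[0,1]$, each with a constant $a>0$ and with $w(t)\in\cV$ and $F(t)\in\cF$ vanishing near $t=0,1$. Its \emph{duration} is the sum of the constants $a$. By \eqref{phys}, it gives a solution of \eqref{mhd} of this duration with the same endpoints. It also preserves $\pi B$.

\begin{lmm}\label{stab}
Let $m\ge1$. On a bounded time interval, let $a(t)$ be bounded and let $w$ be bounded in $X^{m+1}$.
\begin{enumerate}
\item Let $v$ be bounded in $(X^m)^2$. The linear system
\begin{equation}\label{lin}
\partial_ty=aN(v,y)+\cL_wy+F
\end{equation}
is uniquely solvable in $(X^m)^2$, forward and backward from any time $t_0$. For $k\in\{m-1,m\}$,
\[
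\sup_t\|y\|_k\le C\Big(\|y(t_0)\|_k+\int\|F\|_k\,dt\Big),
\]
where $C$ depends only on the interval and on the bounds for $av$ and $w$.
\item Let $\bar y$ be bounded in $(X^{m+1})^2$ and solve \eqref{E} up to a residual $\rho$. If $\delta:=\|y_0-\bar y(0)\|_m+\int\|\rho\|_m\,dt$ is small, then \eqref{E} has a solution with $y(0)=y_0$ and $\sup_t\|y-\bar y\|_m\le C\delta$. The constant and the threshold for $\delta$ depend only on the interval and on the bounds for $a$, $w$ and $\bar y$. The solution is smooth in space if the data are.
\end{enumerate}
\end{lmm}
\begin{proof}
(1) With $z^\pm=u\pm B$, $v^\pm=\bar u\pm\bar B$ and $F^\pm=F_u\pm F_B$, the system becomes
\begin{equation}\label{els}
\partial_tz^\pm+(w+av^\mp)\cdot\nabla z^\pm=aQ(v^\mp\cdot\nabla z^\pm)+K^\pm y+F^\pm,
\end{equation}
where
\[
K^\pm y:=-(\nabla w)^\top u+Q\big(u\cdot\nabla w+(\nabla w)^\top u\big)\pm B\cdot\nabla w .
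\]
By \eqref{Q}, the right side of \eqref{els} loses no derivative. Replace $y$ by $Py$ there, and solve by characteristics and Picard iteration. Then $\partial_tQz^\pm+Q\big((w+av^\mp)\cdot\nabla Qz^\pm\big)=0$, so $Qz^\pm=0$ by an $L^2$ estimate. The bounds are the usual H\"older estimates for transport equations.

(2) The difference $e=y-\bar y$ has to solve
\[
\partial_te=aN(\bar y+e,e)+\cL_we+aN(e,\bar y)-\rho ,
\]
and $\|N(e,\bar y)\|_m\le C\|e\|_m\|\bar y\|_{m+1}$. Iterate in the first argument of $N$. By (1), the iterates are bounded by $C\delta e^{Ct}$ in $X^m$ and converge in $X^{m-1}$. Finally, differentiating \eqref{els} with $v=y$ gives a linear Gr\"onwall inequality for $\|y\|_{k+1}$ with coefficients controlled by $\|y\|_k$, for each $k\ge1$. So smoothness persists.
\end{proof}

\subsection{The return trajectory}
Let $\cG\subset\cD$ be the group generated by the flows of the fields in $\cV$. Each of its elements is the time-one map of a smooth $w(t)\in\cV$ that vanishes near $t=0,1$.

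\begin{lmm}\label{runge}
Let $E$ be empty or a single point of $\overline D$. Let $\mu$ be a continuous linear functional on $X^\infty$ that annihilates $\cV$ and all fields $\rot A$ with $A\in C_c^\infty(D\setminus E)$. Then $\mu(V)=0$ for every $V\in X^\infty$ that agrees with a gradient to infinite order on $\partial D\cup E$.
\end{lmm}
\begin{proof}
The distribution $\mu\circ P$ is divergence-free and curl-free in the connected set $D\setminus E$, hence analytic there. It vanishes in $W$, and therefore in $D\setminus E$. Now $V=P(V-\nabla\phi)$, and for a suitable $\phi$ the field $V-\nabla\phi$ is a limit in $C^\infty$ of test fields in $D\setminus E$.
\end{proof}

\begin{lmm}\label{ret}
Every point of $\overline D\setminus\Sigma$ is moved into $W$ by an element of $\cG$. Moreover, every compact set $K\subset\overline D\setminus\Sigma$ has a finite cover by relatively open sets $U_j$ with the following property. There are disjoint open intervals $I_j\subset(0,1)$ and a smooth $w(t)\in\cV$, zero near $t=0,1$, whose flow satisfies $\Phi_1=\mathrm{id}$ and $\Phi_t(\overline U_j)\subset W$ for $t\in I_j$.
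\end{lmm}
\begin{proof}
Let $x\in\overline D$, and let $e$ be a vector, tangent to $\partial D$ if $x\in\partial D$. Suppose that $e\cdot V(x)=0$ for all $V\in\cV$, and apply Lemma~\ref{runge} to $\mu(V)=e\cdot V(x)$ and $E=\{x\}$. If $x\in D$, test with a divergence-free test field equal to $e$ near $x$. If $x\in\partial D$, test with $V_\phi$, where $\nabla_{\partial D}\phi(x)=e$. In both cases $e=0$. So the orbits of $\cG$ are open in $D$ or in $\partial D$, and they are $D$ and the components of $\partial D$. All of them meet $W$, except those in $\Sigma$.

Now cover $K$ by finitely many $U_j$ whose closures are moved into $W$ by elements of $\cG$. For each $j$ in turn, perform this motion, pause during $I_j$, and reverse the motion.
\end{proof}

\section{Proofs of the main results}\label{S3}
The following two propositions are proved in Sections~\ref{S4} and~\ref{S5}.

\begin{prpstn}[Exact correction]\label{PA}
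Given $m\ge1$ and $\varepsilon,R_0>0$, there are $a_0,C_1>0$ with the following property. Let $0<a\le a_0$, and let $y_0,y_1\in(X^m)^2$ have norms at most $R_0$ and satisfy $B_1-B_0\in X_0^m$. Then \eqref{mhd} has a solution of class $m$ on $(0,a)$ with $y(0)=y_0$ and $y(a)=y_1$ in $\Omega\setminus\Sigma_\varepsilon$. If $y_0\in(X^{m+1})^2$, then also
\[
\|y(a)-y_1\|_m\le C_1\big(\|y_0-y_1\|_m+a\|y_0\|_{m+1}\big).
\]
\end{prpstn}

\begin{prpstn}[Approximate steering]\label{PB}
Given $m\ge1$, there are $k$ and $C_2$ with the following property. Let $y_0,y_1\in(X^\infty)^2$ satisfy $B_1-B_0\in X_0^\infty$. Suppose that $\delta_k(\Phi,G,f)<\delta$ and that $G\ge TI$ on $\Sigma$, where $T>0$. Then, for every $\tau>0$, there is an admissible trajectory from $y_0$ whose duration differs from $T$ by less than $\tau$ and whose endpoint $y'$ satisfies $\|y'-y_1\|_m\le C_2\delta$.
\end{prpstn}

\begin{proof}[Proof of Theorem~\ref{T1}]
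Clearly (c) implies (a).

Assume (a). The flux is conserved and depends continuously on $B$, so the fluxes agree. Given $k$, take a solution as in (a) with $m=k+4$. It satisfies \eqref{weber} with $\Phi,G,f\in C^{m-1}$ and $G>0$. Mollify the tangential part of $u$ near $\Sigma$ and apply $\rot(\chi\cK\,\cdot)$. The resulting smooth fields converge to $u$ in $L^1(0,T;C^{m-1})$ near $\Sigma$. Hence $\Phi$ is a limit in $C^{m-1}$, near $\Sigma$, of elements of $\cD$. After mollifying $G$ and $f$ as well, we get $\inf\delta_k\le C\varepsilon$ with $C$ depending only on $k$. This proves (b).

Assume (b), and fix $m$ and $\varepsilon$. Take $a_0,C_1$ from Proposition~\ref{PA} with $R_0=\|y_1\|_m+1$. Take $k,C_2$ from Proposition~\ref{PB} with $m+1$ in place of $m$. Choose $\delta>0$ so small that $\|y'-y_1\|_{m+1}\le C_2\delta$ implies
\[
\|y'-y_1\|_{m+1}\le1,\qquad \|y'-y_1\|_m\le\min\{1,\varepsilon/(2C_1)\}.
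\]
We claim that
\begin{equation}\label{claim}
\text{\eqref{goal} can be achieved if $\delta_k(\Phi,G,f)<\delta$ for a triple with $G\ge TI$ on $\Sigma$.}
\end{equation}
Indeed, let $\tau>0$ be small. Proposition~\ref{PB}, with $T-2\tau$ in place of $T$, leads to such a state $y'$ at a time $T-a$ with $\tau<a<3\tau$. On the remaining interval, Proposition~\ref{PA} leads from $y'$ to a state that equals $y_1$ outside $\Sigma_\varepsilon$. The error is at most $\varepsilon/2+3\tau C_1(\|y_1\|_{m+1}+1)<\varepsilon$. This proves \eqref{claim}. By (b) there is a triple with $\delta_k<\delta$, and (c) follows with any $T_0>0$ such that $G\ge T_0I$ on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(1) Put $y^T:=(u_0+TPL_{B_0}B_0,B_0)$ and, in the collar of $\Sigma$,
\[
y_1^\rho:=y_1+\rot\big(\chi(r/\rho)\cK(y^T-y_1)\big).
\]
This state has the same flux as $y_1$. It equals $y^T$ near $\Sigma$, and it equals $y_1$ outside a layer of width $O(\rho)$. Since $\cK z=O(r)$, it is bounded uniformly in $\rho$, so $y_1^\rho\to y_1$ in $L^q$. For the target $y_1^\rho$, all defects vanish with $\Phi=\mathrm{id}$, $G=TI$ and a suitable $f$. Apply \eqref{claim}.

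(2) The right sides of \eqref{weber} have the same $\mathsf A_i,\mathsf C_i$ as $y_0$, because $L_{B_0}v$ has zero circulation along closed field lines of $B_0$. In particular, $\mathsf A_i'(0)=\int_{\Sigma^i}|B|^{-1}dS$ is unchanged. If (b) holds, then $|B_1|^{-1}$ is integrable on $\Sigma$ by Fatou's lemma. So the smooth field $B_1$ has no zero there, and it has the direction of $B_0$. On the set where $B\neq0$ on $\Sigma$, each Taylor coefficient of $\mathsf A_i$ and $\mathsf C_i$ is continuous for some $|\cdot|_{k,\Sigma}$. The conditions are therefore necessary.

Conversely, introduce action-angle coordinates $(\vartheta,\mathsf a)$ for $B_0$ near $\Sigma^i$. Here $\vartheta\in\R/\mathbb Z$, $\mathsf a$ is the enclosed area, and $B_0=\nu(\mathsf a)\partial_\vartheta$ with $\nu>0$ determined by $\mathsf A_i$. Do the same for $B_1$, and let $\Psi$ be the map that identifies the two coordinate systems. It preserves area and the orientation of $\Sigma^i$, and $\Psi_*B_0=B_1$ to infinite order on $\Sigma^i$. The circulation of the one-form $\Psi^*u_1-u_0$ along $\{\mathsf a=\mathrm{const}\}$ vanishes to infinite order at $\mathsf a=0$. Modulo exact forms and forms that are flat on $\Sigma^i$, we can thus write
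\[
\Psi^*u_1-u_0=\nu\,\partial_\vartheta g\,d\mathsf a=L_{B_0}(g\,d\mathsf a)
\]
with a smooth $g$. Let $G=\lambda(d\vartheta^2+d\mathsf a^2)+2\nu^{-1}g\,d\vartheta\,d\mathsf a$ with a constant $\lambda$. Then $GB_0=\lambda\nu\,d\vartheta+g\,d\mathsf a$, and $L_{B_0}(\nu\,d\vartheta)=\nu\,d\nu$ is exact. For large $\lambda$ we have $G\ge TI$. By Section~\ref{collar}, $\Psi$ agrees to any finite order on $\Sigma$ with an element of $\cD$. So every $\delta_k$ vanishes for a triple with $G\ge TI$, and \eqref{claim} applies.

(3) Divide $(0,T)$ into intervals of length at most $a_0$. By Proposition~\ref{PA}, steer $y_0$ to $y_1$ on the first one, and $y_1$ to $y_1$ on each of the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Necessity follows from conservation of the flux and \eqref{weber}. For sufficiency, we first remove the field and then the velocity.

By Lemmas~\ref{ext} and~\ref{cut}, $B_0=\rot A$ with $A=0$ near $\Sigma$. Apply Lemma~\ref{ret} to $\supp A$ and fix times $t_j\in I_j$. A partition of unity for $A$ gives $B_0=\sum_jB^j$ with $B^j\in X_0^\infty$ supported in $U_j$. Solve \eqref{E} with the drift $w$, with $F=0$ and with a small $a>0$. Let $\Psi_t$ be the flow of $w+au$. At the time $t_j$, subtract $(\Psi_{t_j})_*B^j$ from $B$. By Lemma~\ref{stab}(2), applied on finitely many intervals, this process is well defined for small $a$ and converges in $C^\infty$, as $a\to0$, to the same process with $a=0$. So for small $a$ each subtracted field is supported in $W$, and the jumps are not seen in $\Omega$. Since $B(t)$ is the sum of the transported pieces not yet removed, $B(1)=0$. By \eqref{weber}, the final velocity is still a gradient near $\Sigma$.

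We now start from $(Pv,0)$ with $v=0$ near $\Sigma$. Apply Lemma~\ref{ret} to $\supp v$ and write $v=\sum_jv^j$ with $\supp v^j\subset U_j$. In \eqref{E}, $u$ is transported as a covector, modulo gradients, by the flow $\Psi_t$ of the drift plus $au$. At the time $t_j$, put $V_j:=P(\Psi_{t_j})_\sharp v^j$. Replace $u$ by $u-V_j$, and add $a\lambda(t)V_j$ to the drift, where $\lambda$ decreases from $1$ at $t_j$ to $0$ within $I_j$. The velocity in \eqref{phys} does not jump. As before, for small $a$ the process is well defined and $V_j\in\cV$. At $t=1$, both $u$ and the drift vanish. The two stages take an arbitrarily short time, and we extend the solution by zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P0}]
(1) Choose $B\in X^\infty$ with $B=\nabla_\Sigma x_3+e_3\times x$ on $\Sigma$. Put $y_0=(-PL_BB,B)$ and $y_1=(PL_BB,B)$. Then (b) holds with $\Phi=\mathrm{id}$ and $G=2I$.

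The zeros of $B$ on $\Sigma$ are the two poles. The divergence $\dv_\Sigma B$ is $2$ at the south pole $x_*$ and $-2$ at the north pole. Near $x_*$, we have $B=(x_1-x_2,x_1+x_2)$ to first order. Restrict one-forms to $\Sigma$. For every symmetric $G$, at the point $x_*$,
\[
d\,L_B(GB)=(\dv_\Sigma B)\,d(GB)=2(G_{11}+G_{22})\,dx_1\wedge dx_2 .
\]
Suppose that (b) holds for $(y_1,y_0)$, and take triples $(\Phi_l,G_l,f_l)$ with $\delta_1\to0$. The divergence of a field at a zero is invariant under diffeomorphisms, so $\Phi_l(x_*)\to x_*$. Orient $\Sigma$ by $dx_1\wedge dx_2$ at $x_*$. Since $\Phi_l$ preserves the orientation and $G_l>0$, the exterior derivative of $(\Phi_l)_\sharp(u_1+L_B(G_lB))+\nabla f_l$ is positive at $\Phi_l(x_*)$. Its uniform limit $du_0$ is negative at $x_*$, which is a contradiction.

(2) Choose $u_0$ such that $\omega_0:=\curl u_0$ has no critical point on $\Sigma$. For an integer $l\ge2$, consider all solutions from $(u_0,0)$ with $T\le l$ and $\sup_t\|u\|_1\le l$. There is $\varepsilon_l>0$ such that, for all of them, the particles ending in $\Sigma_{\varepsilon_l}$ stay in the collar, and their distance to $\Sigma$ changes by a bounded factor. On these particles $B=0$ and the vorticity is transported.

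Fix disjoint closed discs $K_l\subset\Omega\cap\Sigma_{\varepsilon_l}$ on which $\nabla\omega_0\ne0$. Consider a tube of particles around those that end in $K_l$. A $C^{k,\alpha}$ bound for the vorticity in the tube gives, by interior Schauder estimates, a $C^{k+1,\alpha}$ bound for $u$ in a smaller tube. The same bound follows for the flow, and hence for the vorticity. By induction, $\|\curl u(T)\|_{C^{l+1}(K_l)}\le C_l$ for all these solutions.

Choose a divergence-free $V_l$ supported in $K_l$, with $\|V_l\|_{C^l}\le2^{-l}$, which oscillates so fast that $\|\omega_0\circ\exp(-V_l)\|_{C^{l+1}(K_l)}>C_l$. The field $\sum_lV_l$ is smooth. Let $\Phi$ be its time-one map and $u_1=P\Phi_\sharp u_0$. Then $\curl u_1=\omega_0\circ\Phi^{-1}$ violates the bound for every $l$.
\end{proof}

\section{Proof of the exact correction result}\label{S4}
This section proves Proposition~\ref{PA}. We solve a control problem for the linear system \eqref{lin} and then find a fixed point $v=y$.

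\subsection{Decomposition of the target}
Let $\chi_0$ be a cutoff supported in $\Sigma_\varepsilon$ and equal to $1$ near $\Sigma$. If $\Sigma=\emptyset$, take $\chi_0=0$. Put $\Lambda z:=\rot(\chi_0\cA z)$. This operator maps $X^m$ boundedly into $X_0^m$, and $\Lambda z$ is supported in $\Sigma_\varepsilon$. Moreover, $z-\Lambda z$ is supported in a fixed compact set $K\subset\overline D\setminus\Sigma$, which we take to contain $\supp(1-\chi_0)$.

Take $U_j$, $I_j$, $w$ and $\Phi_t$ from Lemma~\ref{ret}, and smooth $\chi_j$ supported in $U_j$ with $\sum_j\chi_j=1$ on $K$. For $\zeta=(\zeta_u,\zeta_B)\in(X^m)^2$, define
\[
\xi^j:=\chi_j(\zeta_u-\Lambda\zeta_u),\qquad \eta^j:=\rot\big(\chi_j(1-\chi_0)\cA\zeta_B\big),\qquad \zeta^j:=(P\xi^j,\eta^j).
\]
Then
\begin{equation}\label{dec}
\sum_j\zeta^j=\zeta-\Lambda\zeta-(0,\pi\zeta_B).
\end{equation}

\subsection{Construction of the controls}
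Fix $v$ with $\sup_t\|v\|_m\le R$, and let $aR\le1$. Below, $C$ is independent of $R$, $a$ and $v$, whereas $C_R$ may depend on $R$. Let $y^j$ solve \eqref{lin} with $F=0$ and $y^j(1)=\zeta^j$.

\begin{lmm}\label{loc}
For $t\in I_j$ one can write $y^j(t)=F^j(t)+\rho^j(t)$, where both terms are linear in $\zeta$, $F^j(t)\in\cF$, and $\|\rho^j(t)\|_m\le C_Ra\|\zeta\|_m$.
\end{lmm}
\begin{proof}
For $a=0$ the solution is $\bar y(t)=\Phi_t\diamond\zeta^j$, which lies in $\cF$ for $t\in I_j$. The difference $e=y^j-\bar y$ solves \eqref{lin} with $F=aN(v,\bar y)$ and $e(1)=0$. Lemma~\ref{stab}(1) gives
\begin{equation}\label{low}
\|e\|_m\le C\|\zeta\|_m,\qquad\|e\|_{m-1}\le C_Ra\|\zeta\|_m .
\end{equation}
Let $\theta$ be smooth and zero near $\supp\chi_j$, with $1-\theta$ supported in $U_j$. Put $\theta_t=\theta\circ\Phi_t^{-1}$. We claim that
\begin{equation}\label{far}
\|\theta_te(t)\|_m\le C_Ra\|\zeta\|_m .
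\end{equation}
Multiply the equations \eqref{els} for $e^\pm=e_u\pm e_B$ by $\theta_t$, which is transported by $w$. This gives
\begin{align*}
\big(\partial_t+(w+av^\mp)\cdot\nabla\big)(\theta_te^\pm)={}&K^\pm(\theta_te)+[\theta_t,K^\pm]e+a(v^\mp\cdot\nabla\theta_t)e^\pm\\
&+a\theta_tQ(v^\mp\cdot\nabla e^\pm)-a\theta_tP(v^\mp\cdot\nabla\bar z^\pm),
\end{align*}
where $\bar z^\pm$ are the Els\"asser variables of $\bar y$. By \eqref{Q}, the commutator is bounded in $C^{m,\alpha}$ by $C\|e\|_{m-1}$. The next two terms are bounded by $C_Ra\|e\|_m$.

In the last term write $P=I-Q$. The part with $Q$ is again covered by \eqref{Q}. For the other part, let $\tilde\theta$ equal $1$ near $\supp\theta$ and vanish near $\supp\chi_j$, and transport it likewise. Then $\tilde\theta_t$ annihilates the magnetic component of $\bar y$, and
\[
\tilde\theta_tP(\Phi_t)_\sharp\xi^j=[Q,\tilde\theta_t](\Phi_t)_\sharp\xi^j .
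\]
By \eqref{Q}, this is bounded in $C^{m+1,\alpha}$ by $C\|\zeta\|_m$. Hence $\|\theta_t\nabla\bar z^\pm\|_m\le C\|\zeta\|_m$. Now \eqref{low} and Gr\"onwall's inequality give \eqref{far}.

For $t\in I_j$, the function $1-\theta_t$ is supported in $W$. Thus
\[
F^j:=\bar y+\big(P((1-\theta_t)e_u),\ \rot((1-\theta_t)\cA e_B)\big)\in\cF .
\]
The remainder is $\rho^j=\big(P(\theta_te_u),\ \rot(\theta_t\cA e_B)+\pi e_B\big)$. Its norm is at most $C(\|\theta_te\|_m+\|e\|_{m-1})$, because $\cA$ gains one derivative.
\end{proof}

Let $\lambda_j$ increase smoothly from $0$ to $1$ within $I_j$. The function $\sum_j\lambda_jy^j$ solves \eqref{lin} with the force $\sum_j\lambda_j'y^j$. By Lemma~\ref{loc}, the control $F[\zeta]:=\sum_j\lambda_j'F^j$ therefore leads from zero to $\sum_j\zeta^j+E_v\zeta$, where $E_v$ is a linear operator on $(X^m)^2$ of norm at most $C_Ra$. Take $a$ so small that $C_Ra\le1/2$.

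Let $S_vy_0$ be the value at $t=1$ of the solution of \eqref{lin} with $F=0$ and $y(0)=y_0$. Put
\[
\zeta:=(I+E_v)^{-1}(y_1-S_vy_0),
\]
and let $y$ solve \eqref{lin} with $y(0)=y_0$ and $F=F[\zeta]$. By \eqref{dec},
\begin{equation}\label{end}
y(1)=y_1-\Lambda\zeta-(0,\pi\zeta_B).
\end{equation}
Moreover, $\sup_t\|y\|_m+\sup_t\|\partial_ty\|_{m-1}\le C_*R_0$, with $C_*$ independent of $R$.

\subsection{Existence of a fixed point}
Choose $R=C_*R_0$, and then $a_0$ small enough for the above. Consider the set of all $v$ that are bounded by $R$ in $(X^m)^2$ and $R$-Lipschitz in time with values in $(X^{m-1})^2$. It is convex and compact in $C([0,1];C^{m,\alpha/2})$, and $v\mapsto y$ maps it into itself.

This map is continuous. Indeed, if $v_l\to v$, the corresponding $\zeta$, $y^j$, $F^j$ and $y$ obey uniform bounds and have subsequences that converge with the H\"older exponent $\alpha/2$. The limits satisfy the equations that define these objects for $v$, and those equations have unique solutions.

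Schauder's theorem gives a fixed point, which solves \eqref{E}. For it, $\partial_tB=F_B-[w+au,B]$ lies in $X_0^0$. Hence $\pi B(1)=\pi B_0=\pi B_1$, and \eqref{end} forces $\pi\zeta_B=0$. So $y(1)=y_1-\Lambda\zeta$, which equals $y_1$ outside $\Sigma_\varepsilon$. Finally, a comparison with $\Phi_t\diamond y_0$ by Lemma~\ref{stab}(1) gives $\|S_vy_0-y_0\|_m\le C_Ra\|y_0\|_{m+1}$. This bounds $\zeta$ as required, and \eqref{phys} completes the proof. \qed

\section{Proof of the approximate steering result}\label{S5}
\subsection{The group generated by potential flows}
\begin{lmm}\label{dense}
The group $\cG$ is dense in $\cD$ for the $C^\infty$ topology.
\end{lmm}
\begin{proof}
Let $\fh$ be the set of $V\in X^\infty$ whose flow lies in the closure of $\cG$. It is closed, and it is invariant under push-forward by its own flows. It is a vector space by the Lie--Trotter formula. Differentiating push-forwards shows that it is a Lie algebra. Time-dependent fields can be approximated by piecewise constant ones, so it suffices to prove $\fh=X^\infty$.

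\emph{Step 1. Fields away from $\Sigma$.} Divergence-free tangent fields supported in $W$ belong to $\cV$. By Lemma~\ref{ret} and a partition of unity for the potential, every element of $\cN_B$ is a finite sum of push-forwards of such fields by elements of $\cG$. So $\cN_B\subset\fh$. Lemma~\ref{runge} with $E=\emptyset$ and the Hahn--Banach theorem now show that $\fh$ contains $Z$ and all $V_\phi$.

Let $\fg_k$ be the space of fields in $X^\infty$ whose tangential part at $\Sigma$ is $r^kY+O(r^{k+1})$ for some $Y\in\Vect(\Sigma)$. Let $E_k$ be the space of the coefficients $Y$ of the elements of $\fh\cap\fg_k$. We shall prove that $E_k=\Vect(\Sigma)$ for every $k$. Then each $V\in X^\infty$ agrees to any finite order on $\Sigma$ with an element of $\fh$. By Lemma~\ref{cut}, the difference lies in the closure of $Z+\cN_B$ in a norm of correspondingly high order, and $\fh=X^\infty$ follows.

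In the rest of the proof, $\nabla$ and $\dv$ refer to $\Sigma$. The $r$-component of a field in $\fg_k$ begins with $-r^{k+1}\dv Y/(k+1)$. Hence the bracket of elements of $\fg_j$ and $\fg_k$ with coefficients $X$ and $Y$ lies in $\fg_{j+k}$ and has the coefficient
\[
\beta_{jk}(X,Y)=[X,Y]-\tfrac k{j+1}(\dv X)Y+\tfrac j{k+1}(\dv Y)X .
\]

\emph{Step 2. The case $k=0$.} By \eqref{Vphi}, $E_0$ contains all gradients. So it contains $[\nabla\sigma,\nabla g(\sigma)]=g''(\sigma)T(\sigma)$, where $T(\sigma):=|\nabla\sigma|^2\nabla\sigma$, for all smooth $\sigma$ and $g$. Thus $T(\sigma)$ and $\sigma T(\sigma)$ belong to $E_0$. Since $T$ is cubic, for every smooth $f$ the polynomial
\[
s\mapsto(\sigma+sf)T(\sigma+sf)-T(\sigma+s\sigma f)\in E_0
\]
has the derivative $-2fT(\sigma)$ at $s=0$. The fields $fT(\sigma)$ span $\Vect(\Sigma)$.

\emph{Step 3. The case $k=1$.} Each component of $\Sigma$ is a closed hypersurface of $\R^d$, so it contains a point where $S\ne0$. Let $\sigma\in(0,\sigma_0)$ be the geodesic distance to that point in a small punctured ball. Put $X=\nabla\sigma$ and $X_1=SX$. Then $X\sigma=1$, and $X_1\sigma=SX\cdot X$ is not identically zero.

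For $p\in C_c^\infty(0,\sigma_0)$, let $V^p\in\fh$ be a field $V_\phi$ with $\nabla\phi=p(\sigma)X$. Its tangential part is $pX+rpX_1+O(r^2)$. We use the identity
\begin{equation}\label{leib}
\beta_{01}(fX',gY)=fg\,\beta_{01}(X',Y)+f(X'g)Y-g(Yf)X'-g(X'f)Y .
\end{equation}
Put $\kappa=pq'-qp'$. Then $[V^p,V^q]$ has the tangential part
\[
\kappa X+r\big(\beta_{01}(pX,qX_1)-\beta_{01}(qX,pX_1)\big)+O(r^2)=\kappa X+r\kappa\big(2X_1+(X_1\sigma)X\big)+O(r^2).
\]
Subtracting $V^\kappa$, we obtain
\[
Y:=\kappa(\sigma)\big(X_1+(X_1\sigma)X\big)\in E_1 .
\]
Every $\kappa\in C_c^\infty(0,\sigma_0)$ occurs: take $p=1$ on $\supp\kappa$ and $q=p\int_0^\sigma\kappa$. So we may assume that $Y\sigma=2\kappa X_1\sigma$ is nonzero on a nonempty open set $U$, and we also have $\sigma Y\in E_1$. Extend $\sigma$ smoothly from a neighborhood of $\supp Y$. By Step 2 and \eqref{leib}, for every $X'\in\Vect(\Sigma)$ the space $E_1$ contains
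\[
\beta_{01}(X',\sigma Y)-\beta_{01}(\sigma X',Y)=2(X'\sigma)Y+(Y\sigma)X' .
\]
At each point, this linear map of $X'$ has only the eigenvalues $Y\sigma$ and $3Y\sigma$. So $E_1$ contains all fields supported in $U$.

By Step 2, the flows of $\fh$ act transitively on each component of $\Sigma$. They preserve $\fh\cap\fg_1$ and act on coefficients by push-forward, up to a positive factor. A partition of unity gives $E_1=\Vect(\Sigma)$.

\emph{Step 4. Induction.} If $E_k=\Vect(\Sigma)$ for some $k\ge1$, then $E_{k+1}$ contains
\[
\beta_{1k}(X,fX)-\beta_{1k}(fX,X)=\big(2+\tfrac k2+\tfrac1{k+1}\big)(Xf)X
\]
for all $X$ and $f$. Taking for $X$ a cut-off coordinate field, we see that these fields span $\Vect(\Sigma)$.
\end{proof}

\subsection{Averages of pulled-back metrics}
For $\Phi\in\cD$, write $G_\Phi:=D\Phi^\top D\Phi$.

\begin{lmm}\label{hull}
Let $G$ be smooth and symmetric, with $G\ge I$ on $\Sigma$. For every $k$, $G$ is a limit in $|\cdot|_{k,\Sigma}$ of convex combinations of the $G_\Phi$.
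\end{lmm}
\begin{proof}
Let $M$ be a linear functional, continuous for $|\cdot|_{k,\Sigma}$, that is bounded below on the $G_\Phi$. We show that $M$ is nonnegative on fields that are positive semidefinite on $\Sigma$. Then $M(G)\ge M(I)\ge\inf_\Phi M(G_\Phi)$, and the Hahn--Banach theorem gives the result.

\emph{Step 1. Smoothing.} Take finitely many $V_i\in X^\infty$ that span the tangent space at every point of $\Sigma$, and put $\Psi_s=\exp(\sum_is_iV_i)$. Replace $M$ by $\int\kappa(s)M(\Psi_s^*\,\cdot)\,ds$, where $\kappa\ge0$ is a mollifier. The lower bound persists, because $\Psi^*G_\Phi=G_{\Phi\circ\Psi}$. The new functionals converge pointwise to $M$ as $\kappa$ concentrates. Their coefficients are smooth, since $s\mapsto\Psi_s(x)$ is a submersion into $\Sigma$ for $x\in\Sigma$ and small $s$. So we may assume that
\[
M(G)=\sum_{l=0}^J\int_\Sigma m_l^{ij}\,G^{(l)}_{ij}\,dS ,
\]
with smooth symmetric $m_l$. Here $G^{(l)}$ is the coefficient of $r^l$ in the expansion of the tensor $G$ in the collar coordinates, and repeated indices are summed.

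We work in a chart of $\Sigma$ with $dS=dx'$. The index $d$ refers to $r$, and $b,c$ range over $1,\dots,d-1$. Let $\gamma$ be the Euclidean metric in these coordinates. Then $\gamma_{bd}=0$ on $\Sigma$, and $G_\Phi=\Phi^*\gamma$. By Section~\ref{collar}, we may prescribe the coefficients $\varphi_l$ in \eqref{jet}. We let them differ from those of the identity only inside the chart.

\emph{Step 2. If $J\ge1$, then $m_J^{dj}=0$ for all $j$.} Take $\varphi_0=\mathrm{id}$. Then $M(G_\Phi)$ is an affine function of $\varphi_{J+1}$, with the linear part
\[
2(J+1)\int\gamma_{bc}\,\varphi_{J+1}^b\big(m_J^{dc}+m_J^{dd}\varphi_1^c\big)\,dx' .
\]
Because of the lower bound, this vanishes for all $\varphi_{J+1}$ and all $\varphi_1$. The claim follows.

\emph{Step 3. If $J\ge1$, then $m_J=0$.} Otherwise, after a unimodular linear change of $x'$, we have $m_J^{11}\ne0$ on the connected support of a cutoff $0\le\chi_1\le1$. For large $\lambda$ and $A\in\R$, take
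\[
\varphi_0=x'+\frac{\chi_1\sin(\lambda x_1)}{2\lambda}e_1,\qquad\varphi_J=A\,\frac{\chi_1\sin(\lambda x_1)}{\lambda}e_1,
\]
and $\varphi_l=0$ for the other $l$ between $1$ and $J+1$. The coefficients $\psi_1,\dots,\psi_J$ do not depend on $A$. By Step 2, only the orders $l\le J-1$ matter in the entries of $G_\Phi$ that have an index $d$, and there $\varphi_J$ appears without derivatives. Consequently, $M(G_\Phi)$ differs from its value at $A=0$ by
\[
2\sum_{i,j<d}\int m_J^{ij}\gamma_{bc}(\varphi_0)\,\partial_i\varphi_J^b\,\partial_j\varphi_0^c\,dx'+O\big(\|\varphi_J\|_\infty+\|\varphi_J\|_\infty^2\big).
\]
The constant is independent of $\lambda$ and $A$, and the difference is linear in $A$ if $J\ge2$. As $\lambda\to\infty$, the difference tends to $c_0A$, where $c_0=\frac12\int\chi_1^2m_J^{11}\gamma_{11}\,dx'\ne0$.

If $J\ge2$, then for large $\lambda$ we have a nonconstant affine function of $A$, which is not bounded below. If $J=1$, the value at $A=0$ is bounded uniformly in $\lambda$. Indeed, by Step 2 and since $\gamma_{bd}=0$ on $\Sigma$, it involves only $\varphi_0$, $D\varphi_0$ and $\psi_1$. Letting $\lambda\to\infty$ and then $c_0A\to-\infty$ again contradicts the lower bound. Repeating Steps 2 and 3, we arrive at $J=0$.

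\emph{Step 4. The matrix $m_0$ is positive semidefinite.} Otherwise, after a unimodular linear change of $x'$, there is a constant covector $\ell=dx_1+\ell_d\,dr$ with $m_0(\ell,\ell)<0$ on the support of a cutoff $0\le\chi_1\le1$. Let $g$ be smooth and periodic, with $g'\ge-1/2$. The mean of $|g'|$ is then at most $1$, while the mean of $(g')^2$ can be arbitrarily large. Take
\[
\varphi_0=x'+\lambda^{-1}\chi_1g(\lambda x_1)e_1,\qquad\varphi_1=\ell_d\,\chi_1g'(\lambda x_1)e_1 .
\]
For $\lambda$ large, depending on $g$, we have $0<\psi_1\le3$. On $\Sigma$, it follows that $D\Phi=\chi_1g'(\lambda x_1)\,e_1\otimes\ell+O(1)$, with a constant independent of $g$. Therefore
\[
M(G_\Phi)=\int\chi_1^2\,g'(\lambda x_1)^2\,\gamma_{11}(\varphi_0)\,m_0(\ell,\ell)\,dx'+O(1).
\]
This is not bounded below, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{PB}}
For $y,y'\in(X^\infty)^2$ and $T\ge0$, write $y\Rightarrow_Ty'$ if the following holds. For all $m$ and $\varepsilon$, some admissible trajectory from $y$ has a duration within $\varepsilon$ of $T$ and ends within $\varepsilon$ of $y'$ in $\|\cdot\|_m$. The set of such $y'$ is closed in $C^\infty$. By Lemma~\ref{stab}(2), $y\Rightarrow_Ty'$ and $y'\Rightarrow_{T'}y''$ imply $y\Rightarrow_{T+T'}y''$.

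\emph{Step 1. Fast motions.} Letting $a\to0$ in \eqref{E}, Lemma~\ref{stab}(2) gives $y\Rightarrow_0\Phi\diamond y$ for $\Phi\in\cG$, and $y\Rightarrow_0y+F$ for smooth $F\in\cF$. By Lemma~\ref{dense}, the first relation holds for all $\Phi\in\cD$. Composing three such operations gives $y\Rightarrow_0y+\Phi^{-1}\diamond F$. By Lemma~\ref{ret} and a partition of unity, the elements $\Phi^{-1}\diamond F$ span a space that contains $\cN$. Thus
\begin{equation}\label{fast}
y\Rightarrow_0\Phi\diamond y,\qquad y\Rightarrow_0y+\zeta\qquad(\Phi\in\cD,\ \zeta\in\cN).
\end{equation}

\emph{Step 2. Holding the particles in place.} Let $y=(u,B)$ and $T>0$. The path
\[
y^*(t)=(u^*(t),B),\qquad u^*(t):=u+tPL_BB,
\]
solves \eqref{E} with $a=1$, $F=0$ and the drift $w=-u^*$. Indeed, $w+u^*=0$, and both $(\nabla u^*)^\top u^*$ and $L_BB-B\cdot\nabla B$ are gradients. This drift need not take values in $\cV$.

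Divide $[0,T]$ into $2l$ equal intervals, and let $s_l$ equal $1$ and $-1$ on them alternately. Consider \eqref{E} with the coefficient $1+s_l$ and the drift $(1-s_l)w$. The function
\[
\bar y(t):=y^*(t)+\int_0^ts_l\big(N(y^*,y^*)-\cL_wy^*\big)\,dt'
\]
differs from $y^*$ by $O(1/l)$ in every norm. Hence it solves this system up to a residual $O(1/l)$ in every norm. By Lemma~\ref{stab}(2), the exact solution $y_l$ from $y$ exists for large $l$, and $y_l(T)\to y^*(T)$ in $C^\infty$.

Where $s_l=1$, the function $y_l$ follows the free evolution, for a total duration $T$. Where $s_l=-1$, it is moved by an element of $\cD$. By \eqref{fast}, $y\Rightarrow_Ty_l(T)$, and therefore $y\Rightarrow_T(u+TPL_BB,B)$.

\emph{Step 3. Conclusion.} Apply Step 2 to $\Psi\diamond y$, where $\Psi\in\cD$, and return by $\Psi^{-1}$. The pull-back by $\Psi$ of the covector $L_{\Psi_*B}(\Psi_*B)$ is $L_B(G_\Psi B)$. So $y\Rightarrow_T(u+TPL_B(G_\Psi B),B)$. The field $B$ is unchanged, and we can repeat this operation. For every convex combination $G'$ of the $G_\Psi$, we obtain
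\[
y_0\Rightarrow_T\big(u_0+PL_{B_0}(TG'B_0),B_0\big)\Rightarrow_0y'':=\big(P\Phi_\sharp(u_0+L_{B_0}(TG'B_0)),\ \Phi_*B_0\big).
\]
Let $k$ and $C$ be as in Lemma~\ref{cut}. Since $G/T\ge I$ on $\Sigma$, Lemma~\ref{hull} allows us to choose $G'$ with $\delta_k(\Phi,TG',f)<\delta$. Then $y_1-y''=(Pv,B')$ with $B'\in X_0^\infty$ and $|(v,B')|_{k,\Sigma}<\delta$. By Lemma~\ref{cut}, there is $\zeta\in\cN$ with $\|y_1-y''-\zeta\|_m\le(C+1)\delta$. By \eqref{fast}, $y_0\Rightarrow_Ty''+\zeta$. This proves the proposition with $C_2=C+2$. \qed

\begin{thebibliography}{99}
\bibitem{AC} A. A. Agrachev and M. Caponigro, Controllability on the group of diffeomorphisms, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2503--2509.
\bibitem{AS} A. A. Agrachev and A. V. Sarychev, Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing, Comm. Math. Phys. 265 (2006), 673--697.
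\bibitem{Co92} J.-M. Coron, Global asymptotic stabilization for controllable systems without drift, Math. Control Signals Systems 5 (1992), 295--312.
\bibitem{Co96} J.-M. Coron, On the controllability of 2-D incompressible perfect fluids, J. Math. Pures Appl. 75 (1996), 155--188.
\bibitem{DRX} N. De Nitti, M. Rissel and Z. Xu, Controllability of incompressible MHD via degenerate magnetic forcing, arXiv:2612.26130.
\bibitem{G00} O. Glass, Exact boundary controllability of 3-D Euler equation, ESAIM Control Optim. Calc. Var. 5 (2000), 1--44.
\bibitem{G01} O. Glass, An addendum to a J. M. Coron theorem concerning the controllability of the Euler system for 2D incompressible inviscid fluids, J. Math. Pures Appl. 80 (2001), 845--877.
\bibitem{GH} O. Glass and T. Horsin, Prescribing the motion of a set of particles in a 3D perfect fluid, arXiv:1108.5019.
\bibitem{GS} E. Grong and A. Schmeding, Controllability and diffeomorphism groups on manifolds with boundary, arXiv:2403.12742.
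\bibitem{KNV} I. Kukavica, M. Novack and V. Vicol, Exact boundary controllability for the ideal magneto-hydrodynamic equations, J. Differential Equations 318 (2022), 94--112.
\bibitem{KO} I. Kukavica and W. S. O\.za\'nski, Exact boundary controllability of the 3D incompressible ideal MHD system, arXiv:2410.02588.
\bibitem{KR} E. A. Kuznetsov and V. P. Ruban, Hamiltonian dynamics of vortex and magnetic lines in hydrodynamic type systems, Phys. Rev. E 61 (2000), 831--841.
\bibitem{LLWZ} J. Liao, Q. L\"u, Y. Wang and P. Zhang, Small time global controllability of Navier--Stokes equations, arXiv:2612.24492.
\bibitem{Mo} C. B. Morrey, Multiple Integrals in the Calculus of Variations, Springer, 1966.
\bibitem{Na} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954), 383--396.
\bibitem{Ri} M. Rissel, Exact controllability of incompressible ideal magnetohydrodynamics in two dimensions, Pure Appl. Anal. 7 (2025), 661--700.
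\bibitem{RW} M. Rissel and Y.-G. Wang, Global exact controllability of ideal incompressible magnetohydrodynamic flows through a planar duct, ESAIM Control Optim. Calc. Var. 27 (2021), Paper No. 103.
\bibitem{Se} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, Proc. Amer. Math. Soc. 15 (1964), 625--626.
\end{thebibliography}
\end{document}
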